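# Mermin-Wagner fluctuations in aging 2D amorphous solids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theorems that forbid positional order in two dimensions assume thermal equilibrium, but a glass is not in equilibrium. We remove this assumption for Brownian particles with smooth pair forces. Let a solid of size $L$, homogeneous on large scales, start from an arbitrary configuration and release the free energy $\Delta f$ per particle during a time window of length $t$. We prove that its mean squared displacement in this window is, to leading order, at least $\frac{T}{\pi}(\mu^{-1}+M^{-1})\ln\min\{L,\,t^{1/2},\,(t/\Delta f)^{1/4}\}$. Here $\mu$ and $M$ are the shear and longitudinal Born moduli of the aging state. Since free energy runs out, the logarithm appears at every age. In a well aged sample the bound has the full coefficient of harmonic theory, which is optimal. No lattice, hyperuniformity or weak anharmonicity is required.

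---

Thermal motion acts differently on solids in two and in three dimensions. In 2D, long elastic waves are so cheap that they destroy positional order [1,2]. Illing et al. [3] showed with colloids and simulations that these Mermin-Wagner fluctuations also occur in amorphous solids: the plateau of the mean squared displacement (MSD) rises logarithmically with system size, while the cage-relative MSD does not. Related results were obtained by Vivek et al. [4] and Shiba et al. [5], and they account for differences between 2D and 3D glassy dynamics found earlier [6].

The theory behind these observations is of two kinds. Harmonic elasticity [5,7,8] gives, for overdamped motion and in the units introduced below,

$$\mathrm{MSD}\simeq\frac{T}{\pi}\Big(\frac1\mu+\frac1M\Big)\ln\min\{L,t^{1/2}\},\tag{1}$$

but it postulates a fixed elastic medium with thermalized modes. Rigorous arguments [2,9,10] allow anharmonic forces, but they are static and require a Gibbs state. Neither applies to a glass that is still aging. The restriction matters, since driven 2D systems can have true long range order [11,12].

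In this paper we show that aging cannot remove the logarithm. A heuristic argument is as follows. A mode of wavelength $R$ stores the energy $T$ in an area $R^2$ and relaxes in a time of order $R^2$. Keeping such modes away from equipartition therefore takes a power of order $R^{-4}$ per particle. A driven system has this power at its disposal forever. An aging solid has only $\Delta f/t$, so modes up to $R\sim(t/\Delta f)^{1/4}$ should fluctuate. The proof below reaches this length without assuming that modes exist.

Let $u_i=x_i-N^{-1}\sum_jx_j$ be the position of particle $i$ relative to the center of mass. We consider a window $I=[t_w,t_w+t]$ after a waiting time $t_w>0$. A bar denotes the time average over $I$, and brackets denote the average over noise and initial conditions. Averaging over both times in the window gives

$$\mathrm{MSD}_I=\frac1{Nt^2}\sum_i\iint_{I\times I}\big\langle|u_i(s)-u_i(s')|^2\big\rangle\,ds\,ds'=\frac2N\sum_i\Big\langle\overline{|u_i-\bar u_i|^2}\Big\rangle.\tag{2}$$

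The same average of the self intermediate scattering function, taken in the laboratory frame, is

$$\Phi_I(q)=\frac1N\sum_i\Big\langle\big|\overline{e^{\mathrm iq\cdot x_i}}\big|^2\Big\rangle.\tag{3}$$

## Brownian systems

We take $N=L^2$ particles in a periodic square. The density, the mobility and $k_B$ are set to one. The unwrapped coordinates $x\in\mathbb R^{2N}$ obey

$$dx=-\nabla H\,ds+\sqrt{2T}\,dB,\qquad H=\sum_bV_b(r_b)+\text{const}\ge0 .\tag{4}$$

A bond $b$ joins a particle $i$ to a periodic image of another particle $j$. It has vector $\mathbf r_b=x_i-x_j+nL$ with $n\in\mathbb Z^2$, and length $r_b$. Every bond may have its own potential, so mixtures, polydisperse systems and permanent networks are included.

We assume that each $V_b(|\mathbf r|)$ is smooth on $\mathbb R^2$ and that the derivatives of $H$ of order two and higher are bounded. These bounds do not enter Theorems 1 and 2, so a singular core may be rounded off at an arbitrarily small distance. No convexity is assumed.

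The initial configuration is arbitrary. It may be random, with finite mean energy and second moment. Let $p_s$ be the density of $x(s)$ conditioned on $x(0)$. The free energy per particle $f(s)=\langle H+T\ln p_s\rangle/N$ satisfies the standard identity [13]

$$\frac{df}{ds}=-\frac{\langle|v|^2\rangle}{N},\qquad v=-\nabla H-T\nabla\ln p_s .\tag{5}$$

We write $\Delta f=f(t_w)-f(t_w+t)$.

The stiffness of the state is measured by

$$\mu=\frac1{8N}\sum_b\Big\langle\overline{(r_b^2V_b''+3r_bV_b')_+}\Big\rangle,\qquad M=T+\frac1{8N}\sum_b\Big\langle\overline{(3r_b^2V_b''+r_bV_b')_+}\Big\rangle,\tag{6}$$

where $(\cdot)_+$ is the positive part. These are the direction-averaged Born (affine) moduli, with any negative bond contributions omitted. We put $\kappa=\mu M/(\mu+M)$, so that $\kappa^{-1}=\mu^{-1}+M^{-1}$. Error terms involve

$$W=T+\frac1N\sum_b\Big\langle\overline{(r_b^2|V_b''|+r_b|V_b'|)\ln(2+r_b)}\Big\rangle\ \ge\ \kappa,\tag{7}$$

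which we assume to be finite.

The only structural input is a measure of homogeneity. Let $\chi(z)$ be $e^{-|z|/\ell}/2\pi\ell^2$ summed over periodic images, and define

$$\rho(y)=\sum_j\chi(x_j-y),\qquad m=\frac1N\int\Big\langle\overline{\min\{\rho(y),1\}}\Big\rangle\,dy .\tag{8}$$

Then $1-m$ is half the mean of $|\rho-1|$. Hence $m\to1$ for $\ell\to\infty$ whenever the density is uniform on large scales.

## Displacements and structural decay in 2D

Throughout, $C$ denotes numerical constants that depend on no parameter. Call a length $R$ *admissible* if $\lambda=\ln R\ge2$ and

$$R\le L/2,\qquad R^2\lambda^2\le Wt,\qquad R^4\lambda^2\Delta f\le TWt.\tag{9}$$

We evaluate $m$ at $\ell=\lambda^2$.

**Theorem 1.** *For every initial state, every window and every admissible $R$,*

$$\mathrm{MSD}_I\ \ge\ \frac{T\,(m\lambda-C\ln\lambda)_+^2}{\pi\kappa\lambda+CW}.\tag{10}$$

*The same holds if one subtracts from each $u_i(s)$ any path determined by $x(0)$, such as its noise average.*

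The leading term is $m^2T\ln R/\pi\kappa$. By the second statement, the bound concerns thermal fluctuations and is not produced by the systematic drift of an aging sample.

**Theorem 2.** *Under the same conditions, for $q\neq0$,*

$$\Phi_I(q)\le2(1-m)+\frac C\lambda\Big(1+\frac W{Tq^2}\Big).\tag{11}$$

So in a homogeneous solid the growth of the MSD is not carried by a few mobile particles.

Both theorems rest on two identities. For a bounded Lipschitz vector field $\xi$ on $\mathbb R^{2N}$, define its score $S[\xi]=\nabla\cdot\xi+\xi\cdot\nabla\ln p_s$. Integration by parts gives, for an observable $A$,

$$\langle\xi\cdot\nabla A\rangle=-\langle A\,S[\xi]\rangle.\tag{12}$$

The second identity is the forward-backward decomposition of Lyons and Zheng [14]. On any interval $J\subset I$,

$$2T\int_JS[\xi]\,ds=-Z-\hat Z,\qquad\langle Z^2\rangle=\langle\hat Z^2\rangle=2T\int_J\langle|\xi|^2\rangle\,ds.\tag{13}$$

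Here $Z$ has mean zero given the path before $J$, and $\hat Z$ has mean zero given $x(0)$ and the path after $J$.

To obtain (13), write the Stratonovich integral $\int_J\xi\circ dx$ in Itô form. It equals $Z+\int_J(T\nabla\cdot\xi-\xi\cdot\nabla H)\,ds$ with $Z=\sqrt{2T}\int_J\xi\cdot dB$. Given $x(0)$, the time-reversed path is a diffusion with the same noise strength and with drift $\nabla H+2T\nabla\ln p_s$ [15]. Along it the integral changes sign and equals $\hat Z+\int_J(T\nabla\cdot\xi+\xi\cdot\nabla H+2T\xi\cdot\nabla\ln p_s)\,ds$. Adding the two expressions gives (13) for smooth $\xi$, and mollification extends it to Lipschitz $\xi$.

We now need deformations that move a chosen particle far and have a small score. Let $e$ run over an orthonormal basis of the plane, and abbreviate $[X]=N^{-1}\sum_{i,e}\langle X\rangle$. The following is proved in the supplemental information.

**Proposition.** *For admissible $R$ there are bounded Lipschitz fields $\xi=\xi^{i,e}$, linear in $e$, and functions $\theta_i(x)\in[0,1]$ with these properties.*

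(i) *The component on particle $i$ is $\xi_i=\lambda\theta_ie+O(\ln\lambda)$, and $N^{-1}\sum_i\langle\bar\theta_i\rangle\ge m-C/\lambda$.*

(ii) *At every time, $[\,|\xi|^2]\le CR^2$ and $[\,|N^{-1}\sum_j\xi_j|\,]\le C$.*

(iii) *The score $S=S[\xi]$ obeys $[\overline{S^2}]\le(8\pi\kappa\lambda+CW)/T$.*

*Proof of Theorem 1.* Put $A=e\cdot u_i$ and $U=[\overline{(A-\bar A)^2}]=\mathrm{MSD}_I/2$. Remove a margin of length $t/2\lambda$ from each end of $I$ and call the rest $J$.

By (i) and (ii), the window average of $[\xi\cdot\nabla A]$ is at least $2m\lambda-C\ln\lambda$. At each time this quantity is at most $C\lambda$, so dropping the margins costs only $C$. Equations (12) and (13) then give

$$2m\lambda-C\ln\lambda\le-\frac1t\int_J[(A-\bar A)S]\,ds+\frac{[\bar A(Z+\hat Z)]}{2Tt}.\tag{14}$$

By the Cauchy-Schwarz inequality, the first term is at most $(U[\overline{S^2}])^{1/2}$.

For the second term, let $A_-$ and $A_+$ be the time averages of $A$ over the early and the late margin. Since $\langle A_-Z\rangle=\langle A_+\hat Z\rangle=0$,

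$$[\bar A(Z+\hat Z)]=[(\bar A-A_-)Z]+[(\bar A-A_+)\hat Z].$$

Jensen's inequality gives $[(\bar A-A_\pm)^2]\le2\lambda U$. By (ii) and (9), the second term in (14) is therefore at most

$$CR\,(\lambda U/Tt)^{1/2}\le C\,(UW/T\lambda)^{1/2}.$$

Using (iii) and $\kappa\le W$, we obtain

$$2m\lambda-C\ln\lambda\le\big(U\,(8\pi\kappa\lambda+CW)/T\big)^{1/2},$$

which is (10). Subtracting a path determined by $x(0)$ changes neither $\nabla A$ nor the two orthogonality relations. ∎

*Proof of Theorem 2.* Take $e=q/|q|$ and $A=e^{\mathrm iq\cdot x_i}$. In this proof $\|\cdot\|$ is the root mean square over particles and realizations.

The complex field $A\xi$ has the score $A(S+\mathrm iq\cdot\xi_i)$. By (13) with $J=I$, together with (ii) and (9), the time average of this score has norm at most $CR/\sqrt{Tt}\le C\sqrt{W/T}$. Properties (i) and (iii) now give

$$|q|\lambda\,\|\overline{\theta_iA}\|\le C\sqrt{W\lambda/T}+C|q|\ln\lambda .$$

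By (i) we also have $\|\overline{(1-\theta_i)A}\|^2\le1-m+C/\lambda$. Since $\Phi_I=\|\bar A\|^2$, the triangle inequality yields (11). ∎

## Finite size and finite age effects

It remains to bound $\Delta f$. Suppose that $\langle H\rangle\le EN$ and $\langle|\nabla^2H|\rangle\le YN$ at all times, where $\nabla^2$ is the Laplacian. Then, as shown in the supplemental information,

$$f(1)-f(s)\le C'\ln(2+s)\qquad(s\ge1).\tag{15}$$

Constants $C'$ and $c'$ may depend on $T$ and on the assumed bounds, but never on $L$, $t$ or $t_w$.

**Corollary 1.** *Suppose in addition that $\kappa\le\kappa_0$, $W\le W_0$ and $m\ge m_0$ in the windows considered, with $m$ evaluated for the $R$ chosen in the proof. For $t,L\ge C'$,*

$$\mathrm{MSD}_I\ge\frac{m_0^2\,T}{\pi\kappa_0}\,\Lambda-C'\ln\Lambda\tag{16}$$

*holds in the following two cases.*

(a) *Any age: $\Lambda=\ln\min\{L,t^{1/4}\}$, for every $t_w\ge1$.*

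(b) *Well aged: $\Lambda=\ln\min\{L,t^{1/2}\}$, for all $t_w\in[1,t_{\rm obs}]$ except a fraction $1/\ln t$, provided $t_{\rm obs}\ge t^2$.*

*Proof.* (a) Move the origin of time to $t_w-1$. This changes the conditioning in $p_s$, but not $\mathrm{MSD}_I$, $\Phi_I$, $\kappa$, $W$ or $m$. Now (15) gives $\Delta f\le C'\ln t$. Since $W\ge T$, the length $R=\min\{L/2,\,t^{1/4}/\ln t\}$ is admissible for large $t$.

(b) By (15), the average of $\Delta f/t$ over $t_w$ is at most $C'\ln t_{\rm obs}/t_{\rm obs}\le C'\ln t/t^2$. By Markov's inequality, $\Delta f/t\le C'\ln^2t/t^2$ outside a fraction $1/\ln t$ of the waiting times. Then $R=\min\{L/2,\,t^{1/2}/\ln^2t\}$ is admissible.

In both cases $\Lambda-C\ln\Lambda\le\lambda\le\Lambda$, and (10) gives (16). ∎

Case (b) turns the harmonic law (1) into a lower bound for anharmonic, aging solids. It also supplies a time scale, which was left open in Ref. [3]. The full $\ln L$ bound is reached by $t\sim L^2$ in a well aged sample, and by $t\sim L^4$ in any sample.

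For repulsive glass formers all hypotheses follow from the initial energy alone. Consider finitely many species whose pair potentials satisfy

$$V\ge0,\qquad V(0)>0,\qquad|V^{(k)}(r)|\le C'(1+r)^{-2-\delta-k}\quad(k=0,1,2)\tag{17}$$

for some $\delta>0$. This includes dipolar and Yukawa mixtures with rounded cores.

**Corollary 2.** *Start such a mixture from any configuration with $H\le E_0N$. For all $t_w\ge1$, all $t,L\ge C'$ and fixed $q\ne0$,*

$$\mathrm{MSD}_I\ge c'\ln\min\{t,L\},\qquad\Phi_I(q)\le C'_q\big(\ln\min\{t,L\}\big)^{-1/2},\tag{18}$$

*with $c'>0$. The constants depend only on $T$, $E_0$, the potentials and, for $C'_q$, on $q$.*

The proof is in the supplemental information. No quench protocol, however long one waits afterwards, leaves such a mixture with a nonzero nonergodicity parameter at any $q\neq0$ in the thermodynamic limit.

The coefficient in case (b) is optimal. Take a square network with $V_b=kr_b^2/2$, started on the lattice. Its modes are independent Ornstein-Uhlenbeck processes with rates $\omega_q=2k(2-\cos q_x-\cos q_y)$. Hence

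$$\mathrm{MSD}_I\le\frac{4T}N\sum_{q\ne0}\frac{1-e^{-\omega_qt}}{\omega_q}=\frac{2T}{\pi k}\ln\min\{L,t^{1/2}\}+O(1).\tag{19}$$

The bond variances stay below their equilibrium value, so $\langle r_b^2\rangle\le1+T/k$. Thus the cage-relative MSD is bounded, $W$ is bounded, and $\kappa\le k/2+T$.

Now take $L\ge t$ and $t_{\rm obs}=t^2$. The particles are at root mean square distance $O(\sqrt{\ln t})$ from the comoving lattice. Since $\int|\nabla\chi|\le1/\ell$, we get $1-m=O(\sqrt{\ln t}/\ell)\to0$. The coefficients in (16) and (19) therefore agree up to a factor $1+2T/k$, which tends to one at low temperature.

## Discussion

The closest rigorous results are those of Richthammer and of Fiedler and Richthammer [10]. They prove $\ln L$ displacements in Gibbs states, even for hard cores, with a constant that is not identified with elastic moduli. Theorem 1 needs smooth forces, but it applies at finite times to every initial state and has the optimal coefficient.

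Osada [16] proved that Brownian hard core particles in equilibrium eventually diffuse. That is an asymptotic statement about stationary states, and it has no counterpart for permanent networks, as (19) shows. The vanishing of the order parameter of a 2D amorphous solid was previously obtained within a Goldstone field theory [17]. Equations (11) and (18) give a microscopic, dynamical version.

Several ingredients of the proof are known. For $v=0$, combining (12) with Cauchy-Schwarz is Mermin's classical Bogoliubov inequality [2], and slowly varying deformations are standard [9,10]. Holley and Stroock [18] used free energy dissipation to identify the stationary states of 2D spin dynamics. Cugliandolo, Dean and Kurchan [19] used it to bound violations of the fluctuation-dissipation theorem during aging. The new step is to control a long wavelength deformation that follows a tagged particle by the dissipation per particle, and to convert this control into an MSD through (13).

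Ref. [3] suggested that hyperuniformity is necessary for Mermin-Wagner fluctuations. The lower bound does not need it. Structure enters only through $m$, and even Poisson points have $1-m=O(1/\ell)$. There is also no conflict with driven crystals [12], whose dynamics is not of the form (4) and has no budget like (15).

For dipolar forces $V_b\propto r^{-3}$, neglecting the rounded core, (6) gives $\mu=3\varepsilon/8$ and $M=T+33\varepsilon/8$. Here $\varepsilon$ is the potential energy per particle. For $\varepsilon\gg T$ and $t\le L^2$, a homogeneous, well aged monolayer obeying (4) thus has $\mathrm{MSD}_I\ge(16T/11\pi\varepsilon)\ln t$ to leading order, whatever its structure.

The result has limits.

- The constant $C$ has not been evaluated, so (10) bounds the leading coefficient but gives no useful offset at laboratory times.
- Nonaffine relaxation makes real glasses softer than (6), so their coefficient will usually be larger.
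- The bounds concern window averages rather than each pair of times.
- Hard cores, inertia and hydrodynamic interactions are not covered.
- Whether the exponent $1/4$ in case (a) can be raised to $1/2$ remains open.

## Conclusions

Mermin-Wagner fluctuations do not require equilibrium. For Brownian particles with smooth pair forces, the finite supply of free energy is enough to force a logarithmic MSD at every age. A homogeneous, well aged solid fluctuates at least as strongly as a harmonic solid with the same Born moduli. A freshly quenched one reaches at least half of that coefficient of $\ln t$.

---

# Supplemental information

We prove the Proposition, the budget (15) and Corollary 2. Spatial integrals run over the periodic square, and $|z|$ is the nearest-image distance.

### Proof of the Proposition

**The profile.** Fix a smooth cutoff $\zeta$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. With $c=(M-\mu)/(M+\mu)\in[-1,1]$, define the symmetric matrix field

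$$h(z)=\zeta\Big(\frac{|z|}R\Big)\Big(\frac12\ln\frac{R^2}{1+|z|^2}\,\mathbb 1+c\,\frac{zz^{\mathsf T}}{1+|z|^2}\Big),\qquad h^e=he.$$

This is a truncated elastic Green's function. Directly from the formula,

$$|h|\le C\lambda,\qquad|h-\lambda\mathbb 1|\le C\ln(2+|z|),\qquad|\nabla^kh|\le\frac C{(1+|z|)^k}\quad(k=1,2),$$

$$\int(|h|+|h|^2)\le CR^2,\qquad\int|h||\nabla h|\le CR.\tag{S1}$$

For $1\le|z|\le R/2$, the gradient of $h$ equals that of $-\ln|z|\,\mathbb 1+c\,\hat z\hat z^{\mathsf T}$ up to $O(|z|^{-3})$. The divergence of the latter field is $-(1-c)\hat z/|z|$. Its derivative along the unit vector $n=\hat z\cos\alpha+\hat z_\perp\sin\alpha$ is $Q/|z|$, where

$$Q=-\cos\alpha\,\mathbb 1+c\sin\alpha\,(\hat z\hat z_\perp^{\mathsf T}+\hat z_\perp\hat z^{\mathsf T}).$$

The averages of $|Qn|^2$ and $|Qn_\perp|^2$ over $\alpha$ are $(1-c+c^2)/2$ and $(1+c+c^2)/2$. Therefore, up to $O(1)$,

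$$\sum_e\int(\nabla\cdot h^e)^2=2\pi\lambda(1-c)^2,$$

$$\sum_e\int(n\cdot\partial_nh^e)^2=\pi\lambda(1-c+c^2),\qquad\sum_e\int(n_\perp\cdot\partial_nh^e)^2=\pi\lambda(1+c+c^2).\tag{S2}$$

**A density cutoff.** Outside equilibrium we have no bound on the local density, so we give crowded regions a small weight. For a center $y$ put

$$\nu_y=\sum_je^{-(|x_j-y|-R)_+/R},\qquad\Theta_y=\Big(1+\frac{\nu_y}{\lambda R^2}\Big)^{-1}.$$

Since $|\nabla_y\ln\nu_y|\le1/R$ and $\int\nu_y\,dy\le CNR^2$,

$$\Theta_y\nu_y\le\lambda R^2,\qquad|\nabla_y\Theta_y|\le1/R,\qquad\int(1-\Theta_y)\,dy\le CN/\lambda.\tag{S3}$$

Let $D=\sum_jh^e(x_j-y)\cdot\nabla_j$. This deformation moves only particles within distance $R$ of $y$, and their contribution to $\nu_y$ is constant. Hence $D\Theta_y=0$.

**The score at a fixed center.** By (5), the score of $D$ is $\psi=G+\varphi$, where

$$G=\sum_j(\nabla\cdot h^e)(x_j-y)-\frac{DH}T,\qquad\varphi=-\frac1T\sum_jh^e(x_j-y)\cdot v_j .$$

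Define $\|X\|_\Theta^2=N^{-1}\sum_e\int\langle\overline{\Theta_yX^2}\rangle\,dy$. Equation (12) with $A=\Theta_yG$ gives $\langle\Theta_y\psi G\rangle=-\langle\Theta_yDG\rangle$. It follows that $\|\psi\|_\Theta^2\le\mathcal B+\|\psi\|_\Theta\|\varphi\|_\Theta$, and hence

$$\|\psi\|_\Theta\le\sqrt{\mathcal B_+}+\|\varphi\|_\Theta,\qquad\mathcal B=-\frac1N\sum_e\int\langle\overline{\Theta_yDG}\rangle\,dy.\tag{S4}$$

The sum in $\varphi$ has at most $\nu_y$ nonzero terms. Cauchy-Schwarz, (S1), (S3), (5) and (9) give

$$\|\varphi\|_\Theta^2\le\frac{C\lambda R^4}{T^2}\frac{\Delta f}t\le\frac{CW}{T\lambda}.\tag{S5}$$

This is the only place where the distance from equilibrium enters.

**The stiffness integral.** For a bond write $\mathbf r_b=rn$, $z=x_j-y$ and $\delta g=g(z+rn)-g(z)$. Differentiating $G$ gives

$$-DG=-\sum_j(h^e\cdot\nabla\,\nabla\cdot h^e)(x_j-y)+\frac1T\sum_b\Big(V_b''(n\cdot\delta h^e)^2+\frac{V_b'}r(n_\perp\cdot\delta h^e)^2+V_b'\,n\cdot\delta(h^e\cdot\nabla h^e)\Big).$$

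We integrate each term against $\Theta_y\,dy$ at fixed $x$ and sum over $e$.

*The single-particle term.* Integration by parts yields $\Theta_y(\nabla\cdot h^e)^2$ and a remainder bounded by $CR^{-1}\int|h||\nabla h|\le C$. By (S2), each particle contributes at most $2\pi\lambda(1-c)^2+C$.

*The last bond term.* A shift of $y$ transfers the difference $\delta$ onto $\Theta_y$. The result is at most $C|V_b'|(r/R)\int|h||\nabla h|\le Cr|V_b'|$.

*The two quadratic bond terms.* First replace $\delta h$ by $r\partial_nh$. The error is controlled by

$$\int|\delta h-r\partial_nh|\,\big(|\delta h|+r|\partial_nh|\big)\,dz\le Cr^2\ln(2+r).$$

To see this, note that for $|z|\ge2r$ the integrand is at most $Cr^3/(1+|z|)^3$, whose integral over that region is at most $Cr^2$. For $|z|\le2r$, writing $\delta h$ as a line integral gives the bound $Cr^2\int_{|z|\le3r}|\nabla h|^2\le Cr^2\ln(2+r)$.

Next replace $\Theta_y$ by $\Theta_{x_j}$. By (S3), the error is at most $Cr^2\int(|z|/R)|\nabla h|^2\le Cr^2$.

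By (S2), the bond then contributes $\Theta_{x_j}/T$ times

$$\pi\lambda\big((1-c+c^2)r^2V_b''+(1+c+c^2)rV_b'\big)=2\pi\lambda\Big((1+c)^2\,\frac{r^2V_b''+3rV_b'}8+(1-c)^2\,\frac{3r^2V_b''+rV_b'}8\Big).$$

All errors together sum to at most $CW/T$ per particle. Using $0\le\Theta\le1$, the definitions (6) and the value of $c$, we find

$$\mathcal B\le\frac{2\pi\lambda}T\big((1+c)^2\mu+(1-c)^2M\big)+\frac{CW}T=\frac{8\pi\kappa\lambda+CW}T.\tag{S6}$$

**Attaching the field to a particle.** Define

$$w_i(y)=\frac{\chi(x_i-y)}{\max\{1,\rho(y)\}},\qquad\xi^{i,e}_j=\int w_i\Theta_y\,h^e(x_j-y)\,dy,\qquad\theta_i=\int w_i\Theta_y\,dy.$$

The weights satisfy $\int w_i\,dy\le1$ and $\sum_iw_i=\min\{\rho,1\}\le1$.

Property (i) follows from (S1), (S3) and $\int\chi\ln(2+|z|)\le\ln(2+2\ell)\le C\ln\lambda$.

For (ii), Jensen's inequality gives $\sum_{i,e}|\xi^{i,e}|^2\le C\sum_j\int|h(x_j-y)|^2dy\le CNR^2$. Similarly, $\sum_{i,e}|\sum_j\xi^{i,e}_j|\le CNR^2\le CN^2$.

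For (iii), linearity of the score and $D\Theta_y=0$ give

$$S[\xi^{i,e}]=\int\Theta_y\,(w_i\psi+Dw_i)\,dy.$$

Since $|\nabla\chi|\le\chi/\ell$, we have $|Dw_i|\le C(\lambda/\ell)w_i=Cw_i/\lambda$. Jensen's inequality and $\sum_iw_i\le1$ then give $[\overline{S^2}]^{1/2}\le\|\psi\|_\Theta+C/\lambda$. Inserting (S4)–(S6), and using $\kappa\le W$ and $T\le W$, proves (iii). ∎

### The free energy budget

Itô's formula gives

$$\frac{d\langle H\rangle}{ds}=-\langle|\nabla H|^2\rangle+T\langle\nabla^2H\rangle.\tag{S7}$$

Hence $\int_0^s\langle|\nabla H|^2\rangle\le N(E+TYs)$. By (4),

$$d(s):=\frac{\langle|x(s)-x(0)|^2\rangle}N\le2s(E+TYs)+8Ts.$$

Let $\mathcal S(s)=-\langle\ln p_s\rangle$. A Gaussian maximizes entropy at given second moment, so $\mathcal S(s)\le N\ln(\pi\mathrm e\,d(s))$.

By Girsanov's theorem, the relative entropy of $p_1$ with respect to the free diffusion kernel is on average at most $\int_0^1\langle|\nabla H|^2\rangle/4T$. That kernel is bounded by $(4\pi T)^{-N}$, so

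$$\mathcal S(1)/N\ge\ln(4\pi T)-(E+TY)/4T.$$

Since $0\le\langle H\rangle\le EN$, the two entropy bounds prove (15). ∎

### Proof of Corollary 2

Tile the box with square cells of a side of order one, small enough that $V\ge V(0)/2$ within a cell for all pairs of species. Let $n_a$ be the occupation numbers and $P=N^{-1}\sum_an_a^2$. Then $P\le C'(1+H/N)$.

Conversely, use $2n_an_{a'}\le n_a^2+n_{a'}^2$ and the decay in (17). This bounds the bond sums in $H$, $\nabla^2H$ and $W$ by $C'NP$. Jensen's inequality gives $\int\rho^2\le C'NP$ for $\ell\ge1$. Finally, $\min\{\rho,1\}\ge\rho/(1+\rho)$ and Cauchy-Schwarz give $m\ge(1+C'\langle\bar P\rangle)^{-1}$. All hypotheses of Corollary 1 therefore follow once the mean energy per particle is bounded uniformly in time.

For $s\le1$, this bound follows from (S7) and Gronwall's lemma. As above, it implies $d(1)\le C'$ and $\mathcal S(1)\ge-C'N$.

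For later times, let $X$ be the configuration in the box with labels erased within each species. The entropy of $X$ equals $\mathcal S$ minus the Shannon entropy of $x$ given $X$. To recover $x$ from $X$, it suffices to specify the cell of the plane that holds each labeled particle, and an ordering within each cell of the box. At $s=1$ this Shannon entropy is therefore at most

$$C'N(1+d(1))+\sum_a\langle\ln n_a!\rangle\le C'N.$$

So the free energy of $X$ at time $1$ is at most $C'N$. It cannot increase afterwards, because $X$ is a Markov process whose stationary law is the Gibbs measure.

With $g$ species of sizes $N_\alpha$, the entropy of $X$ never exceeds $\ln(L^{2N}/\prod_\alpha N_\alpha!)\le N\ln(\mathrm eg)$. Hence $\langle H\rangle\le C'N$ at all times, and Corollary 1(a) gives the first bound in (18).

For the second bound, keep $R$ and the time origin from Corollary 1(a). Replace $\max\{1,\rho\}$ in $w_i$ by $\max\{1,\rho/\gamma\}$ with $\gamma\ge1$. Now $\sum_iw_i=\min\{\rho,\gamma\}$, so the bounds (ii) and (iii) acquire a factor $\gamma$. Since $\min\{\rho,\gamma\}\ge\rho-\rho^2/\gamma$, the mean of $1-\theta_i$ is at most $C'/\gamma+C\gamma/\lambda$. The proof of Theorem 2 then gives

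$$\Phi_I(q)\le C'/\gamma+C'_q\,\gamma/\lambda.$$

Choosing $\gamma=\sqrt\lambda$ completes the proof. ∎
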